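\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,stmaryrd,enumitem,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=$(\roman*)$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbb P}\def\Q{\mathbb Q}\def\E{\mathbb E}\def\R{\mathbb R}
\def\F{\mathbb F}\def\G{\mathbb G}\def\X{\mathbb X}
\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cF{\mathcal F}\def\cG{\mathcal G}
\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cW{\mathcal W}
\def\d{\mathrm d}\def\balpha{\bm\alpha}\def\eps{\varepsilon}
\newcommand{\av}[1]{\llbracket #1\rrbracket}

\begin{document}

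\title{Return of the mean: a short proof of the mean-field limit for time-inconsistent $N$-player games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Possama\"i and Rossato on the convergence of sub-game--perfect Nash equilibria, and of their values, in non-Markovian games with mean--variance-type preferences. We first write each value as a smooth function of three conditional expectations. The Hamiltonian condition then follows from a first-order expansion, and the quadratic backward system gives way to a linear one. We next attach copies of the mean-field equilibrium to the Brownian motions of the players, and compare the two games in a single stability estimate. The dissipativity condition of the original statement cannot be met as printed, and we work under a weaker one which can.

\bigskip
\noindent{\bf Key words:} time inconsistency, mean-field games, sub-game--perfect equilibria, weak formulation, coupling.
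\end{abstract}

\section{Introduction}

This paper concerns large stochastic differential games in which each player evaluates a non-linear function of conditional expectations, as in the mean--variance criterion. Such preferences are time-inconsistent. Following Strotz \cite{St}, one looks for plans that no future self wishes to revise. Ekeland and Lazrak \cite{EL} formalised this in continuous time. Basak and Chabakauri \cite{BC} and Bj\"ork, Khapko and Murgoci \cite{BKM} treated Markovian problems by adding the conditional expectations to the unknowns, and Hern\'andez and Possama\"i \cite{HP} developed a non-Markovian theory based on backward stochastic differential equations (BSDEs).

\medskip
For time-consistent games, Possama\"i and Tangpi \cite{PT} obtained rates for the mean-field limit in the weak formulation, using a dissipative drift and the backward propagation of chaos of Lauri\`ere and Tangpi \cite{LT}. Rates in other settings are due to Jackson and M\'esz\'aros \cite{JM}, Bayraktar and Horikawa \cite{BH}, and Horst, Schmidek and Zhang \cite{HSZ}. For time-inconsistent mean-field games, the existence of equilibria is studied in \cite{BWYZ,WZ}. The convergence theorem we consider is that of Possama\"i and Rossato \cite[Theorem 5.3]{PR}, and we know of no proof other than theirs. It derives a quadratic BSDE system from an extended dynamic programming principle, and then passes to the limit through two auxiliary forward--backward systems, each with its own chain of estimates.

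\medskip
Our proof needs neither the dynamic programming principle nor the auxiliary systems, and uses no result of \cite{PR}. It has three ingredients. First, the payoff is $\Gamma(S)$, where $\Gamma$ is a fixed function and $S$ is a vector of conditional expectations. This identity serves for verification in \cite[Appendix C]{PR}, whereas we take $S$ as the unknown throughout. Differentiating $\Gamma$ once gives the Hamiltonian condition; the use of Lebesgue's differentiation theorem for such necessary conditions goes back to Hu, Jin and Zhou \cite{HJZ}. Second, the gluing construction of Yamada and Watanabe \cite{YW} lets us drive copies of the mean-field equilibrium by the noises of the players. This is a synchronous coupling in the sense of Sznitman \cite{Sz}, and one estimate finishes the comparison. Third, we are free to choose the pasts of the copies, and we match them optimally with those of the players. Couplings built from optimal matchings are a known device for particle systems, see for instance Cortez and Fontbona \cite{CF}.

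\medskip
Two hypotheses of \cite{PR} call for comment. No drift satisfies the dissipativity condition printed there, so the theorem as printed is true for an empty reason. We do not count this as a proof, and we establish its conclusion under a weaker condition that can be satisfied. Moreover, \cite{PR} uses the uniqueness of the mean-field equilibrium in the form that this equilibrium is given by the Lipschitz selector of the Hamiltonian. We state the hypothesis in that form, and prove that it is automatic when the maximiser is unique. Remark \ref{rem:hyp} gives the details.

\medskip
Section \ref{sec:setting} fixes the setting, and Sections \ref{sec:N} and \ref{sec:MF} describe the two games. Section \ref{sec:conv} states and proves Theorem \ref{thm:main}. Two short arguments, the first-order expansion and the gluing, are given in Appendices \ref{app:foc} and \ref{app:glue}.

\medskip
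{\small\textbf{Notation.} We fix $T>0$ and positive integers $m$ and $d$. The Euclidean norm of a vector or matrix $z$ is $|z|$, its $r$-th entry or row is $[z]_r$, and $\mathrm e_1\coloneqq(1,0,0)^\top$. We let $\cC\coloneqq C([0,T];\R^m)$ and $\|x\|_t\coloneqq\sup_{s\le t}|x_s|$. The action space $(A,d_A)$ is a compact metric space, and $\cC\times A$ has the metric $(\|\cdot\|_T^2+d_A^2)^{1/2}$. On a Polish space, $\cP_2$ is the set of laws with a second moment, $\cW_2$ is the Wasserstein distance, and $L^N(e)\coloneqq\frac1N\sum_j\delta_{e^j}$. By Birkhoff's theorem, $\cW_2^2(L^N(e),L^N(\tilde e))$ is the minimum over permutations $\pi$ of $\frac1N\sum_j\mathrm{dist}^2(e^j,\tilde e^{\pi(j)})$. Stopping paths at a fixed time does not increase $\cW_2$. For a path $\beta$, we write $\beta^{[u]}\coloneqq\beta_{\cdot\vee u}-\beta_u$.}

\section{Probabilistic setting}\label{sec:setting}

The framework is that of \cite{PR}. A Polish probability space $(\Omega,\cF,\P)$ carries independent $d$-dimensional Brownian motions $(W^i)_{i\ge1}$ and, independently of them, i.i.d.\ square-integrable $\R^m$-valued variables $(X^i_0)_{i\ge1}$. We put $Y^i\coloneqq(X_0^i,W^i)$, with values in $\Sigma\coloneqq\R^m\times C([0,T];\R^d)$. The augmented filtrations generated by $Y^1$ and by $(Y^1,\dots,Y^N)$ are $\F^1=(\cF^1_t)$ and $\F_N=(\cF_{N,t})$.

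\medskip
A constant $c\ge1$ is fixed throughout. The Borel map $\sigma:[0,T]\times\cC\to\R^{m\times d}$ is $c$-Lipschitz in the path, with $\sup_t|\sigma_t(0)|<\infty$. The state $X^i$ solves $\d X^i_t=\sigma_t(X^i_{\cdot\wedge t})\d W^i_t$, and $\X\coloneqq(X^1,\dots,X^N)$. The drift $b:[0,T]\times\cC\times\cP_2(\cC\times A)\times A\to\R^d$ is bounded and Borel. For an $\F_N$-predictable $A^N$-valued profile $\balpha$, we define
\[
\frac{\d\P^{\balpha}}{\d\P}\coloneqq\mathcal E\bigg(\sum_{k=1}^N\int_0^\cdot b_t\big(X^k_{\cdot\wedge t},L^N(\X_{\cdot\wedge t},\balpha_t),\alpha^k_t\big)\cdot\d W^k_t\bigg)_T,
\]
where $\mathcal E$ is the stochastic exponential. For an $\F^1$-predictable $A$-valued $\alpha$ and a Borel flow $\xi$ in $\cP_2(\cC\times A)$, we define $\P^{\alpha,\xi}$ by the density $\mathcal E(\int_0^\cdot b_t(X^1_{\cdot\wedge t},\xi_t,\alpha_t)\cdot\d W^1_t)_T$.

\medskip
We use two classical facts about these measures and the corresponding filtrations. Every square-integrable martingale is its initial value plus a stochastic integral against the Brownian motion given by Girsanov's theorem, see \cite[Theorems III.4.34 and III.5.24]{JS}. Also, as $b$ is bounded and $\sigma$ grows linearly, the conditional expectation of $\|X^i\|_T^2$ at time $u$ is at most a constant times $1+\|X^i\|^2_u$.

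\section{The game with finitely many players}\label{sec:N}

The rewards are Borel maps $f:[0,T]\times\cC\times\cP_2(\cC\times A)\times A\to\R$, $g:\cC\times\cP_2(\cC)\to\R$, $\varphi_1:\cC\to\R$, $\varphi_2:\cP_2(\cC)\to\R$ and $G:\R^2\to\R$. With
\[
\Phi(x,\mu)\coloneqq\big(g(x,\mu),\varphi_1(x),\varphi_2(\mu)\big)^\top,\qquad\Gamma(s)\coloneqq[s]_1+G([s]_2,[s]_3),\; s\in\R^3,
\]
the criterion of player $i$ in \cite{PR} reads
\begin{equation}\label{eq:J}
J^i(t,\balpha)\coloneqq\Gamma\bigg(\E^{\P^{\balpha}}\bigg[\Phi\big(X^i,L^N(\X)\big)+\mathrm e_1\int_t^Tf_s\big(X^i_{\cdot\wedge s},L^N(\X_{\cdot\wedge s},\balpha_s),\alpha^i_s\big)\d s\,\bigg|\,\cF_{N,t}\bigg]\bigg).
\end{equation}

\begin{definition}\label{def:eq}
A profile $\hat\balpha^N=(\hat\alpha^{1,N},\dots,\hat\alpha^{N,N})$ is a sub-game--perfect Nash equilibrium if for every $\eps>0$ there is $\ell_\eps>0$ with the following property. For all $\ell<\ell_\eps$, $i$, $t$ and $\F_N$-predictable $A$-valued $\alpha$, replacing $\hat\alpha^{i,N}$ by $\alpha$ on $[t,t+\ell)$ increases $J^i(t,\cdot)$ by at most $\eps\ell$, $\P$--a.s.
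\end{definition}

\begin{assumption}\label{ass:reg}
\begin{enumerate}
\item The maps $g$, $\varphi_1$, $\varphi_2$ and $f_t$, $t\in[0,T]$, are $c$-Lipschitz, and $t\mapsto f_t(x,\xi,a)$ is bounded for some $(x,\xi,a)$;
\item $\varphi_1$ and $\varphi_2$ take values in a compact interval $I\subset[-c,c]$, $G$ is continuously differentiable, and on $I^2$ its gradient is bounded by $c$ and $c$-Lipschitz.
\end{enumerate}
\end{assumption}

Fix an equilibrium $\hat\balpha^N$, and let $B=(B^1,\dots,B^N)$ be the Brownian motion under $\P^{\hat\balpha^N}$. Let $S^i_t$ be the argument of $\Gamma$ in \eqref{eq:J} at $\balpha=\hat\balpha^N$, so that the value process is $V^{i,N}=\Gamma(S^i)$. Martingale representation gives square-integrable $\R^{3\times d}$-valued processes $\zeta^{i,k}$ with
\begin{equation}\label{eq:S}
\d S^i_t=-\mathrm e_1f_t\big(X^i_{\cdot\wedge t},L^N(\X_{\cdot\wedge t},\hat\balpha^N_t),\hat\alpha^{i,N}_t\big)\d t+\sum_{k=1}^N\zeta^{i,k}_t\d B^k_t,\qquad S^i_T=\Phi\big(X^i,L^N(\X)\big).
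\end{equation}
We set $Z^{i,k}\coloneqq D(S^i)\zeta^{i,k}$, where $D$ is the Jacobian matrix of $s\mapsto(\Gamma(s),[s]_2,[s]_3)$. By It\^o's formula, the three rows of $Z^{i,k}$ are the integrands $Z^{i,k,N}$, $Z^{i,m,k,\star,N}$ and $Z^{n,k,\star,N}$ of \cite{PR}.

\medskip
For $\mathbf x\in\cC^N$ and $\mathbf z\in(\R^{3\times d})^{N\times N}$, let $\cO_N(t,\mathbf x,\mathbf z)$ be the set of $\mathbf a\in A^N$ at which, for each $i$, the function
\[
\mathbf a\longmapsto f_t\big(x^i,L^N(\mathbf x,\mathbf a),a^i\big)+\sum_{k=1}^N[z^{i,k}]_1\cdot b_t\big(x^k,L^N(\mathbf x,\mathbf a),a^k\big)
\]
is maximal with respect to $a^i$. These are the fixed points of the Hamiltonian of \cite{PR}, whose remaining terms do not involve the actions. The next result is proved in Appendix \ref{app:foc}.

\begin{proposition}\label{prop:N}
Under Assumption \ref{ass:reg}, we have $\hat\balpha^N_t\in\cO_N(t,\X_{\cdot\wedge t},(Z^{i,k}_t)_{i,k})$, $\d t\otimes\P$--a.e.
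\end{proposition}

\section{The mean-field game}\label{sec:MF}

Given a flow $\xi$ with first marginals $(\mu_t)$, the representative player has the criterion
\[
J(t,\alpha;\xi)\coloneqq\Gamma\bigg(\E^{\P^{\alpha,\xi}}\bigg[\Phi(X^1,\mu_T)+\mathrm e_1\int_t^Tf_s(X^1_{\cdot\wedge s},\xi_s,\alpha_s)\d s\,\bigg|\,\cF^1_t\bigg]\bigg).
\]

\begin{definition}
An $\F^1$-predictable $A$-valued process $\hat\alpha$ is a sub-game--perfect mean-field equilibrium, with flow $\xi$, if it has the property of Definition \ref{def:eq} for $J(\cdot,\cdot;\xi)$, and $\xi_t$ is the law of $(X^1_{\cdot\wedge t},\hat\alpha_t)$ under $\P^{\hat\alpha,\xi}$.
\end{definition}

Fix such an equilibrium, and let $\bar\P$ be the law of $Y^1$ under $\P^{\hat\alpha,\xi}$. The state, the control, the argument of $\Gamma$ and the Brownian motion are non-anticipative functionals of $Y^1$. We view them as processes $\bar X$, $\bar\alpha$, $\bar S$ and $\bar B$ on $(\Sigma,\bar\P)$, so that the value process is $V^1=\Gamma(\bar S(Y^1))$ and
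\begin{equation}\label{eq:MF}
\begin{aligned}
\d\bar X_t&=\sigma_t(\bar X_{\cdot\wedge t})\big(b_t(\bar X_{\cdot\wedge t},\xi_t,\bar\alpha_t)\d t+\d\bar B_t\big),\\
\d\bar S_t&=-\mathrm e_1f_t(\bar X_{\cdot\wedge t},\xi_t,\bar\alpha_t)\d t+\bar\zeta_t\d\bar B_t,\qquad\bar S_T=\Phi(\bar X,\mu_T).
\end{aligned}
\end{equation}
Here $[\bar S]_3$ is constant, hence $[\bar\zeta]_3=0$. We put $\bar Z\coloneqq D(\bar S)\bar\zeta$. Since $\Phi$ and $f$ grow linearly, the moment bound of Section \ref{sec:setting} and It\^o's isometry give a constant $C$ such that, $y$ being the canonical variable,
\begin{equation}\label{eq:mom}
\E^{\bar\P}\bigg[\|\bar X\|_T^2+|\bar S_u|^2+\int_u^T|\bar\zeta_t|^2\d t\,\bigg|\,y_{\cdot\wedge u}\bigg]\le C\big(1+\|\bar X\|_u^2\big),\qquad u\in[0,T].
\end{equation}
Let $h_t(x,\xi,z,a)\coloneqq f_t(x,\xi,a)+[z]_1\cdot b_t(x,\xi,a)$. Appendix \ref{app:foc} also proves the following.

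\begin{proposition}\label{prop:MF}
Under Assumption \ref{ass:reg}, $\bar\alpha_t$ maximises $h_t(\bar X_{\cdot\wedge t},\xi_t,\bar Z_t,\cdot)$, $\d t\otimes\bar\P$--a.e.
\end{proposition}

Finally, we set $\hat\alpha^i\coloneqq\bar\alpha(Y^i)$, and we let $\P^{\hat\alpha,N}$ be the measure with $\cF_{N,T}$-measurable density under which $Y^1,\dots,Y^N$ are i.i.d.\ with law $\bar\P$. It is equivalent to $\P$.

\section{The convergence result}\label{sec:conv}

\begin{assumption}\label{ass:main}
Assumption \ref{ass:reg} holds, and there are a Borel map $\Lambda:[0,T]\times\cC\times\cP_2(\cC)\times\R^{3\times d}\to A$, numbers $R_N\ge0$ with $NR_N^2\to0$, and $K>0$ such that
\begin{enumerate}
\item each $\Lambda_t$ is $c$-Lipschitz, and every $\mathbf a\in\cO_N(t,\mathbf x,\mathbf z)$ satisfies, for all $i$,
\begin{equation}\label{eq:aleph}
d_A\big(a^i,\Lambda_t(x^i,L^N(\mathbf x),z^{i,i})\big)\le cR_N\bigg(1+\|x^i\|_T+\sum_{k=1}^N|z^{i,k}|\bigg);
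\end{equation}
\item $\Lambda_t(x,\mu,z)$ maximises $h_t(x,\xi,z,\cdot)$ when $[z]_3=0$ and $\xi$ has first marginal $\mu$, and the mean-field game has an equilibrium which is selected by $\Lambda$:
\begin{equation}\label{eq:select}
\bar\alpha_t=\Lambda_t(\bar X_{\cdot\wedge t},\mu_t,\bar Z_t),\qquad\d t\otimes\bar\P\text{--a.e.};
\end{equation}
\item $\sigma_t(x)b_t(x,\xi,a)$ is $c$-Lipschitz in $(\xi,a)$, and for all paths $x$, $\tilde x$ stopped at $t$,
\begin{equation}\label{eq:diss}
(x_t-\tilde x_t)\cdot\big(\sigma_t(x)b_t(x,\xi,a)-\sigma_t(\tilde x)b_t(\tilde x,\xi,a)\big)\le-K|x_t-\tilde x_t|^2+c\|x-\tilde x\|_t^2.
\end{equation}
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem:hyp}
We compare this with \cite[Assumption 5.1]{PR}.
\begin{enumerate}
\item Condition \eqref{eq:aleph} follows by setting the argument $\aleph$ of their selector to zero. The map $g$ is Lipschitz because $g+G(\varphi_1,\varphi_2)$ and $G(\varphi_1,\varphi_2)$ are. Moving the linear part of $G$ into $g$ changes neither the criteria nor $Z$. Hence $c$ is controlled by their Lipschitz constants and by the bounds on $\varphi_1$, $\varphi_2$ and $\partial^2G$, which enter their proof too. We do not need their well-posedness assumption on the auxiliary system, their modulus-of-continuity condition, or a limit for $N^2R_N^2$.

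\item In \cite{PR}, the right-hand side of \eqref{eq:diss} is $-K\|x-\tilde x\|_T^2$. That condition implies ours, but it fails whenever $x\neq\tilde x$ and $x_t=\tilde x_t$. Ours covers the usual Markovian condition, and it can hold with $K$ arbitrarily large and $c$ fixed. Take $m=d=1$, $A=[-1,1]$, $\sigma_t(x)=(1+x_t^2)^{1/2}$, $b_t(x,\xi,a)=(a-Kx_t)/\sigma_t(x)$ and $f=-a^2/2$. Then $\Lambda$ is the projection of $[z]_1/\sigma_t(x)$ on $A$, and $R_N=0$. If for instance $g=x_T$ and $G=0$, the control $\mathrm e^{-K(T-t)}$ gives an equilibrium of every game. As in \cite{PR}, the existence of equilibria is in general a hypothesis.

\item Identity \eqref{eq:select} is the form in which \cite{PR} uses the uniqueness of the mean-field equilibrium, see Remark 5.2.$(ii)$ and the mean-field system in Section 5.2.1 there. If $h$ has a single maximiser, Proposition \ref{prop:MF} shows that \eqref{eq:select} holds for every equilibrium. If it has several, we do not claim to deduce \eqref{eq:select} from uniqueness alone, and we take it as the meaning of that hypothesis. Uniqueness plays no other part below.
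\end{enumerate}
\end{remark}

Let $\P^{\hat\balpha^N,u}_\omega$ and $\P^{\hat\alpha,N,u}_\omega$ be regular conditional distributions of $\P^{\hat\balpha^N}$ and $\P^{\hat\alpha,N}$ given $\cF_{N,u}$. The quantity to be estimated is
\[
\cD_{N,u}(\omega)\coloneqq\big|V^{1,N}_u(\omega)-V^1_u(\omega)\big|^2+\int_u^T\cW_2^2\Big(\P^{\hat\balpha^N,u}_\omega\circ(\hat\alpha^{1,N}_t)^{-1},\P^{\hat\alpha,N,u}_\omega\circ(\hat\alpha^1_t)^{-1}\Big)\d t.
\]
The sampling error of $N$ mean-field trajectories is the symmetric function on $\Sigma^N$
\[
\Theta_{N,u}(y^1,\dots,y^N)\coloneqq\cW_2^2\bigg(\frac1N\sum_{j=1}^N\delta_{\bar X(y^j)},\mu_T\bigg)+\int_u^T\cW_2^2\bigg(\frac1N\sum_{j=1}^N\delta_{(\bar X_{\cdot\wedge t},\bar\alpha_t)(y^j)},\xi_t\bigg)\d t,
\]
and we put $\vartheta_N\coloneqq\int\Theta_{N,0}\,\d\bar\P^{\otimes N}$.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass:main} hold. There is $\delta>0$, depending only on $c$ and $T$, such that if $K\ge\delta$ the following holds for some $C>0$. For every $N$, every sub-game--perfect Nash equilibrium $\hat\balpha^N$ and every $u\in[0,T]$, we have, $\P$--a.s.,
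\begin{align}
\cD_{N,u}&\le C\Big(NR_N^2+\vartheta_N+\cW_2^2\big(L^N(\X_{\cdot\wedge u}),\mu_u\big)\Big),\label{eq:A}\\
\cD_{N,u}&\le C\Big(NR_N^2+\E^{\P^{\hat\alpha,N}}\big[\Theta_{N,u}(Y^1,\dots,Y^N)\,\big|\,\cF_{N,u}\big]\Big).\label{eq:B}
\end{align}
Moreover, $\vartheta_N\to0$. In particular, both estimates of \cite[Theorem 5.3]{PR} hold: $\cD_{N,u}\le C(\eta_N+\gamma(\cdot,u,N))$, where $\eta_N\coloneqq NR_N^2+\vartheta_N+1/N\to0$ and, $\nu_t$ being the second marginal of $\xi_t$,
\[
\gamma(\omega,u,N)\coloneqq\sup_{t\in[u,T]}\E^{\P^{\hat\alpha,N,u}_\omega}\Big[\cW_2^2\big(L^N(\X_{\cdot\wedge t}),\mu_t\big)+\cW_2^2\big(L^N(\hat\alpha^1_t,\dots,\hat\alpha^N_t),\nu_t\big)\Big].
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item By \eqref{eq:A}, $\cD_{N,0}\to0$, $\P$--a.s., and $\sup_u\E^{\P^{\hat\alpha,N}}[\cD_{N,u}]\le C(NR_N^2+2\vartheta_N)\to0$. For $u>0$ the choice of measure matters. Under $\P$ the states have no drift, so in general neither $\gamma$ nor the last term of \eqref{eq:A} tends to zero $\P$--a.s.

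\item The computations of \cite[Section 5.2.3]{PR} lead to a distance between joint laws of states and controls, as in \eqref{eq:B}. It is then replaced by the two marginal distances in $\gamma$, which do not dominate it in general. We reach $\gamma$ through \eqref{eq:A} instead, and this is why $\eta_N$ contains $\vartheta_N$. If $f$ and $b$ depend on $\xi$ only through its first marginal, the proof works without the integral in $\Theta_{N,u}$, and \eqref{eq:B} gives $\cD_{N,u}\le C(NR_N^2+\gamma)$.
\end{enumerate}
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

We fix $N$, $\hat\balpha^N$ and $u$. Section \ref{sec:couple} builds copies of the mean-field equilibrium with prescribed pasts, Section \ref{sec:stab} compares them with the players, and Section \ref{sec:end} evaluates the error for two choices of pasts.

\subsubsection{Setting up the copies}\label{sec:couple}

Let $\bar\P_u$ be the law of $y_{\cdot\wedge u}$ under $\bar\P$, and $\bar\P(\cdot|p)$ the conditional law of $y$ given $y_{\cdot\wedge u}=p$. We equip $\Omega\times\Sigma^N$ with $\P'\coloneqq\P^{\hat\balpha^N}\otimes\bar\P_u^{\otimes N}$, call the new coordinates $q^1,\dots,q^N$, and set $\cF'_t\coloneqq\cF_{N,t}\vee\sigma(q^1,\dots,q^N)$.

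\medskip
There will be $N+1$ copies. Copy $j$ follows player $i(j)$, where $i(0)\coloneqq1$ and $i(j)\coloneqq j$ for $j\ge1$. Copy $0$ has the past $p^0\coloneqq Y^1_{\cdot\wedge u}$. For $j\ge1$ we use one of two choices:
\begin{enumerate}[label=(\alph*)]
\item $p^j\coloneqq q^{\pi(j)}$, where $\pi$ is the first permutation minimising $\sum_j\|X^j-\bar X(q^{\pi(j)})\|_u^2$;
\item $p^j\coloneqq Y^j_{\cdot\wedge u}$.
\end{enumerate}
In both cases $p^j$ is $\cF'_u$-measurable, its law is absolutely continuous with respect to $\bar\P_u$, and $\|\bar X(p^j)\|_u$ is square-integrable. The next lemma is proved in Appendix \ref{app:glue}.

\begin{lemma}\label{lem:glue}
There is an extension $\Q$ of $\P'$, with a filtration $\G=(\cG_t)_{t\in[u,T]}$ containing $(\cF'_t)$ and $\Sigma$-valued variables $y^0,\dots,y^N$ adapted to $\G$, such that
\begin{enumerate}
\item $B^{[u]}$ is a $\G$--Brownian motion on $[u,T]$;
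\item $y^j_{\cdot\wedge u}=p^j$ and $\bar B(y^j)^{[u]}=(B^{i(j)})^{[u]}$;
\item given $\cF'_u$, each $y^j$ has law $\bar\P(\cdot|p^j)$, and $y^1,\dots,y^N$ are independent.
\end{enumerate}
Moreover, $(\bar X^j,\bar\alpha^j,\bar S^j,\bar\zeta^j,\bar Z^j)\coloneqq(\bar X,\bar\alpha,\bar S,\bar\zeta,\bar Z)(y^j)$ satisfies \eqref{eq:MF} and \eqref{eq:select} on $[u,T]$, with $B^{i(j)}$ in place of $\bar B$.
\end{lemma}

\subsubsection{The stability estimate}\label{sec:stab}

Fix $F\in\cF_{N,u}$ with positive probability, and write $\E$ for the expectation under $\Q(\cdot|F)$. Under this measure $B^{[u]}$ is still a Brownian motion. For a family $v=(v^0,\dots,v^N)$ of random variables, we put
\[
\av{v}\coloneqq\E\bigg[|v^0|^2+\frac1N\sum_{j=1}^N|v^j|^2\bigg].
\]
This weighting treats player $1$ and the population at once. With $i=i(j)$, we define
\[
x^j_t\coloneqq\|X^i-\bar X^j\|_t,\quad a^j_t\coloneqq d_A(\hat\alpha^{i,N}_t,\bar\alpha^j_t),\quad\Delta S^j\coloneqq S^i-\bar S^j,\quad\Delta\zeta^j\coloneqq\big(\zeta^{i,k}-\bar\zeta^j\mathbf 1_{\{k=i\}}\big)_{k\le N},
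\]
and, with $\Theta\coloneqq\Theta_{N,u}(y^1,\dots,y^N)$,
\[
\mathsf E\coloneqq NR_N^2+\av{x_u}+\E[\Theta].
\]
We shall prove that
\begin{equation}\label{eq:goal}
\av{\Delta S_u}+\int_u^T\av{a_t}\d t\le C\mathsf E.
\end{equation}
Constants denoted by $C_0$, $C_1$, $C_2$, $C_3$ depend only on $c$ and $T$. Constants denoted by $C$ may also depend on the other data, but not on $N$, $\hat\balpha^N$, $u$ or $F$. Both $C_0$ and $C$ may change from line to line. We assume $K\ge1$. All expectations below are finite, by \eqref{eq:mom}, Lemma \ref{lem:glue}.$(iii)$ and the compactness of $A$.

\medskip
Let $w\coloneqq\cW_2(L^N(\X),\mu_T)$ and $w_t'\coloneqq\cW_2(L^N(\X_{\cdot\wedge t},\hat\balpha^N_t),\xi_t)$. The triangle inequality through the empirical measures of copies $1,\dots,N$ gives, for $u\le s\le t\le T$,
\begin{equation}\label{eq:W}
\E[w^2]\le2\av{x_T}+2\mathsf E,\qquad\int_s^t\E\big[|w'_r|^2\big]\d r\le2\int_s^t\big(\av{x_r}+\av{a_r}\big)\d r+2\mathsf E.
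\end{equation}

\textbf{Step 1: the states}

\medskip
Write $\Delta X\coloneqq X^i-\bar X^j$ and $\Delta\sigma_t\coloneqq\sigma_t(X^i_{\cdot\wedge t})-\sigma_t(\bar X^j_{\cdot\wedge t})$. By Assumption \ref{ass:main}.$(iii)$, the inner product of $\Delta X_t$ with its drift is at most
\[
-K|\Delta X_t|^2+c|x^j_t|^2+c|\Delta X_t|(w'_t+a^j_t)\le c|x^j_t|^2+\frac{c^2}{4K}(w'_t+a^j_t)^2.
\]
Since $|\Delta\sigma_t|\le cx^j_t$, the Burkholder--Davis--Gundy inequality gives
\[
\E\bigg[\sup_{s\in[u,t]}\bigg|\int_u^s2\Delta X_r\cdot\Delta\sigma_r\d B^i_r\bigg|\bigg]\le\frac12\E\big[|x^j_t|^2\big]+C_0\int_u^t\E\big[|x^j_s|^2\big]\d s.
\]
It\^o's formula for $|\Delta X|^2$ and \eqref{eq:W} therefore yield
\[
\av{x_t}\le C_0\mathsf E+C_0\int_u^t\av{x_s}\d s+\frac{C_0}K\int_u^t\av{a_s}\d s.
\]
By Gr\"onwall's lemma,
\begin{equation}\label{eq:fwd}
\av{x_T}\le C_0\mathsf E+\frac{C_1}K\int_u^T\av{a_t}\d t.
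\end{equation}

\textbf{Step 2: the controls}

\medskip
Let $\rho^j_t$ be the supremum over $[u,t]$ of the norm of the bounded martingale $([\Delta S^j]_2,[\Delta S^j]_3)$. The matrix $D$ is bounded on $\R\times I^2$, and it is a Lipschitz function of the last two coordinates only. Its first column is constant, and $[\bar\zeta^j]_3=0$. Hence
\[
|Z^{i,i}_t-\bar Z^j_t|\le C_0\big(|\Delta\zeta^j_t|+\rho^j_t|[\bar\zeta^j_t]_2|\big),\qquad\sum_{k=1}^N|Z^{i,k}_t|\le C_0\big(|\bar\zeta^j_t|+\sqrt N|\Delta\zeta^j_t|\big).
\]
We claim that, $\d t\otimes\Q$--a.e.,
\begin{equation}\label{eq:a}
a^j_t\le C_0\big(x^j_T+w+|\Delta\zeta^j_t|+\rho^j_t|[\bar\zeta^j_t]_2|+r^j_t\big),\quad\text{where}\quad r^j_t\coloneqq R_N\big(1+\|\bar X^j\|_T+|\bar\zeta^j_t|+\sqrt N\operatorname{diam}A\big).
\end{equation}
If $NR_N^2\le1$, this follows from Proposition \ref{prop:N}, \eqref{eq:aleph}, \eqref{eq:select} and the Lipschitz continuity of $\Lambda$. Otherwise $a^j_t\le\operatorname{diam}A\le r^j_t$.

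\medskip
The product term in \eqref{eq:a} is the only trace of time inconsistency. It obeys a BMO inequality as in Delbaen and Tang \cite[Lemma 1.4]{DT}, which is immediate here. Apply It\^o's formula to $|\rho^j|^2[\bar S^j]_2^2$. As $\rho^j$ is bounded and non-decreasing, and $[\bar S^j]_2$ is a martingale bounded by $c$, we obtain with Doob's inequality
\[
\E\bigg[\int_u^T|\rho^j_t|^2|[\bar\zeta^j_t]_2|^2\d t\bigg]\le c^2\E\big[|\rho^j_T|^2\big]\le4c^2\E\big[|\Delta S^j_T|^2\big].
\]
Moreover, $|\Delta S^j_T|\le C_0(x^j_T+w)$, so that by \eqref{eq:W}
\begin{equation}\label{eq:term}
\av{\Delta S_T}\le C_0\big(\av{x_T}+\mathsf E\big).
\end{equation}

For the last term in \eqref{eq:a}, note that $\frac1N\sum_{j\ge1}\|\bar X^j\|_u^2\le2\Theta+C$. Also $\|\bar X^0\|_u=\|X^1\|_u\le x^1_u+\|\bar X^1\|_u$, and so $\E[\|\bar X^0\|_u^2]\le CN(1+\mathsf E)$. Since $NR_N^2$ is bounded and at most $\mathsf E$, \eqref{eq:mom} gives
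\[
\int_u^T\av{r_t}\d t\le CNR_N^2(1+\mathsf E)\le C\mathsf E.
\]
Squaring and integrating \eqref{eq:a}, we arrive at
\begin{equation}\label{eq:ctrl}
\int_t^T\av{a_s}\d s\le C_0\int_t^T\av{\Delta\zeta_s}\d s+C_0\av{x_T}+C\mathsf E,\qquad t\in[u,T].
\end{equation}

\textbf{Step 3: the conditional expectations}

\medskip
By \eqref{eq:S} and \eqref{eq:MF}, $\d\Delta S^j_t=-\mathrm e_1\Delta f^j_t\d t+\Delta\zeta^j_t\d B_t$, where $|\Delta f^j_t|\le C_0(x^j_T+w'_t+a^j_t)$. Thus \eqref{eq:W} and \eqref{eq:ctrl} provide $C_2>0$ with
\[
\int_t^T\av{\Delta f_s}\d s\le C_2\int_t^T\av{\Delta\zeta_s}\d s+C_0\av{x_T}+C\mathsf E.
\]
It\^o's formula for $|\Delta S^j|^2$, Young's inequality and \eqref{eq:term} now give
\begin{align*}
\av{\Delta S_t}+\int_t^T\av{\Delta\zeta_s}\d s&\le\av{\Delta S_T}+2C_2\int_t^T\av{\Delta S_s}\d s+\frac1{2C_2}\int_t^T\av{\Delta f_s}\d s\\
&\le2C_2\int_t^T\av{\Delta S_s}\d s+\frac12\int_t^T\av{\Delta\zeta_s}\d s+C_0\av{x_T}+C\mathsf E.
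\end{align*}
We absorb the term in $\Delta\zeta$ and apply Gr\"onwall's lemma. Using \eqref{eq:ctrl} and then \eqref{eq:fwd}, we find
\[
\av{\Delta S_u}+\int_u^T\av{a_t}\d t\le C_3\av{x_T}+C\mathsf E\le\frac{C_1C_3}K\int_u^T\av{a_t}\d t+C\mathsf E.
\]
This proves \eqref{eq:goal} whenever $K\ge\delta\coloneqq\max\{1,2C_1C_3\}$.

\subsubsection{The convergence of the values and of the equilibria}\label{sec:end}

Copy $0$ shares its past with player $1$. Hence $x^0_u=0$ and $V^1_u=\Gamma(\bar S^0_u)$, so that $|V^{1,N}_u-V^1_u|\le C_0|\Delta S^0_u|$. By Lemma \ref{lem:glue}.$(iii)$, the conditional law of $(\hat\alpha^{1,N}_t,\bar\alpha^0_t)$ given $\cF_{N,u}$ is a coupling of the two laws in $\cD_{N,u}$. Thus \eqref{eq:goal} implies $\E[\cD_{N,u}]\le C\mathsf E$. As $F$ is arbitrary and $\P^{\hat\balpha^N}$ is equivalent to $\P$,
\begin{equation}\label{eq:final}
\cD_{N,u}\le C\,\E^\Q\bigg[NR_N^2+\frac1N\sum_{j=1}^N|x^j_u|^2+\Theta\,\bigg|\,\cF_{N,u}\bigg],\qquad\P\text{--a.s.}
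\end{equation}

With choice (a), the optimality of $\pi$ and the triangle inequality give
\[
\frac1N\sum_{j=1}^N|x^j_u|^2=\cW_2^2\big(L^N(\X_{\cdot\wedge u}),L^N(\bar X^1_{\cdot\wedge u},\dots,\bar X^N_{\cdot\wedge u})\big)\le2\cW_2^2\big(L^N(\X_{\cdot\wedge u}),\mu_u\big)+2\Theta.
\]
Since $\Theta_{N,u}$ is symmetric, $\E^\Q[\Theta|\cF'_u]$ is its integral against $\bigotimes_j\bar\P(\cdot|q^j)$. The $q^j$ are i.i.d.\ with law $\bar\P_u$ and independent of $\cF_{N,u}$, so $\E^\Q[\Theta|\cF_{N,u}]\le\vartheta_N$. This proves \eqref{eq:A}.

\medskip
With choice (b), every $x^j_u$ vanishes. Given $\cF_{N,u}$, the vector $(y^1,\dots,y^N)$ has law $\bigotimes_j\bar\P(\cdot|Y^j_{\cdot\wedge u})$, which is the conditional law of $(Y^1,\dots,Y^N)$ under $\P^{\hat\alpha,N}$. Hence \eqref{eq:final} is \eqref{eq:B}.

\medskip
For an i.i.d.\ sample from a law in $\cP_2$, the law of large numbers gives the weak convergence of the empirical measures and the convergence of their second moments, almost surely. The squared distance $\cW^2_2$ to the true law thus tends to zero. It is at most twice the sum of the empirical and true second moments, so it is uniformly integrable and its mean tends to zero as well. Dominated convergence in $t$ yields $\vartheta_N\to0$. Finally, taking $t=u$ in the definition of $\gamma$ shows that $\gamma$ dominates the last term of \eqref{eq:A}. \qed

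\appendix

\section{The first-order condition}\label{app:foc}

\begin{proof}[Proof of Propositions \ref{prop:N} and \ref{prop:MF}]
We fix one player and freeze the controls of the others, or the flow $\xi$. Let $(\cF_t)$ be the relevant filtration. Let $\mathsf f_t(a)$ be the player's running reward and $\mathsf b_t(a)$ the drift of the whole Brownian vector, both as functions of the player's action. Write $\hat\alpha$, $S$ and $\zeta$ for the player's equilibrium control, conditional expectations and full integrand. For a control $\alpha$, let $\P^\alpha$ and $B^\alpha$ be the associated measure and Brownian motion. With
\[
k_t(a)\coloneqq\mathrm e_1\big(\mathsf f_t(a)-\mathsf f_t(\hat\alpha_t)\big)+\zeta_t\big(\mathsf b_t(a)-\mathsf b_t(\hat\alpha_t)\big),
\]
both propositions assert that $\nabla\Gamma(S_t)\cdot k_t(a)\le0$ for all $a\in A$, $\d t\otimes\P$--a.e.

\medskip
Fix $\alpha$. Girsanov's theorem gives
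\[
\d S_t+\mathrm e_1\mathsf f_t(\alpha_t)\d t=k_t(\alpha_t)\d t+\zeta_t\d B^\alpha_t.
\]
As $\mathsf b$ is bounded, $\d\P^\alpha/\d\P^{\hat\alpha}$ is in $L^2(\P^{\hat\alpha})$, and so $(\int_0^T|\zeta_t|^2\d t)^{1/2}\in L^1(\P^\alpha)$. The stochastic integral is therefore a $\P^\alpha$-martingale, and $k(\alpha)\in L^1(\d t\otimes\P^\alpha)$.

\medskip
Suppose the player uses $\alpha$ on $[t,t+\ell)$ and $\hat\alpha$ afterwards. By Bayes' formula, we may compute the criterion by conditioning on $\cF_{t+\ell}$ under $\P^{\hat\alpha}$, and then on $\cF_t$ under $\P^\alpha$. It equals
\[
\Gamma\bigg(\E^{\P^\alpha}\bigg[S_{t+\ell}+\mathrm e_1\int_t^{t+\ell}\mathsf f_s(\alpha_s)\d s\,\bigg|\,\cF_t\bigg]\bigg)=\Gamma\big(S_t+\ell\,k^\ell_t\big),\qquad k^\ell_t\coloneqq\E^{\P^\alpha}\bigg[\frac1\ell\int_t^{t+\ell}k_s(\alpha_s)\d s\,\bigg|\,\cF_t\bigg].
\]
The equilibrium property thus reads $\Gamma(S_t+\ell k^\ell_t)-\Gamma(S_t)\le\eps\ell$ for $\ell<\ell_\eps$. A Bochner-integrable function is, at almost every point, the norm limit of its averages over $[t,t+\ell]$, see \cite[Theorem II.2.9]{DU}. We apply this in $L^1(\P^\alpha)$. For almost every $t$, it follows that $k^\ell_t\to k_t(\alpha_t)$ in $L^1(\P^\alpha)$, hence almost surely along a sequence $\ell\to0$. Dividing by $\ell$, and letting $\ell$ and then $\eps$ tend to zero, we obtain
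\begin{equation}\label{eq:foc}
\nabla\Gamma(S_t)\cdot k_t(\alpha_t)\le0,\qquad\d t\otimes\P\text{--a.e.}
\end{equation}

The set of $(t,\omega,a)$ with $\nabla\Gamma(S_t)\cdot k_t(a)>0$ is measurable for the product of the predictable and Borel $\sigma$-algebras. By the measurable projection and selection theorems \cite[Theorems III.22 and III.23]{CV}, its projection is measurable for the $\d t\otimes\P$-completion, and some predictable $\alpha$ selects a point of the set almost everywhere on this projection. By \eqref{eq:foc}, the projection is null.
\end{proof}

\section{Gluing along the Brownian motions}\label{app:glue}

\begin{proof}[Proof of Lemma \ref{lem:glue}]
This is the construction of \cite{YW}. Under $\bar\P$, the pair $(y_{\cdot\wedge u},\bar B^{[u]})$ has law $\bar\P_u\otimes\mathbb W$, where $\mathbb W$ is the law of a Brownian motion started at time $u$. Let $\Pi(p,\beta;\d y)$ be the conditional law of $y$ given that this pair equals $(p,\beta)$. With $\beta^j\coloneqq(B^{i(j)})^{[u]}$, we define
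\[
\Q(\d\omega',\d y^0,\dots,\d y^N)\coloneqq\P'(\d\omega')\prod_{j=0}^N\Pi\big(p^j(\omega'),\beta^j(\omega');\d y^j\big),
\]
and we let $\G$ be the augmentation of $\cF'_t\vee\sigma(y^0_{\cdot\wedge t},\dots,y^N_{\cdot\wedge t})$.

\medskip
The paths $\beta^1,\dots,\beta^N$ are i.i.d.\ with law $\mathbb W$ and independent of $\cF'_u$, and $\beta^0=\beta^1$. Thus the law of $(p^j,\beta^j)$ is absolutely continuous with respect to $\bar\P_u\otimes\mathbb W$, which gives $(ii)$. Since $\int\Pi(p,\beta;\cdot)\mathbb W(\d\beta)=\bar\P(\cdot|p)$, we also get $(iii)$.

\medskip
For $(i)$, fix $t\ge u$ and bounded Borel functions $\psi_j$ of $y_{\cdot\wedge t}$. Under $\bar\P$, the increments $\bar B^{[t]}$ are independent of $y_{\cdot\wedge t}$, which determines $y_{\cdot\wedge u}$ and $\bar B^{[u]}_{\cdot\wedge t}$. Hence $\int\psi_j\,\d\Pi(p,\beta;\cdot)$ is almost everywhere equal to a function $\tilde\psi_j(p,\beta_{\cdot\wedge t})$. For bounded $\cF'_t$-measurable $\chi$ and bounded Borel $\phi$, it follows that
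\[
\E^\Q\bigg[\chi\,\phi(B^{[t]})\prod_{j}\psi_j(y^j)\bigg]=\E^{\P'}\bigg[\chi\,\phi(B^{[t]})\prod_j\tilde\psi_j(p^j,\beta^j_{\cdot\wedge t})\bigg]=\E^\Q\big[\phi(B^{[t]})\big]\,\E^\Q\bigg[\chi\prod_j\psi_j(y^j)\bigg].
\]
So $B^{[t]}$ is independent of $\cG_t$, as required.

\medskip
Finally, by $(iii)$ the law of $y^j$ is absolutely continuous with respect to $\bar\P$. Almost-sure identities and limits in $\bar\P$-probability therefore carry over to $y^j$. The stochastic integrals in \eqref{eq:MF} are such limits of elementary integrals, and the last assertion follows from $(i)$ and $(ii)$.
\end{proof}

\end{document}
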